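\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{helm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathbb F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Nm}{\mathrm{Nm}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\Av}{Av}

\begin{document}

\title[Gamma factors and the integral Bernstein center]
{Gamma factors, Dwork's trace formula, and the integral Bernstein center of $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Helm showed, as one half of an induction on $n$, that the weak form of the local
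Langlands correspondence in families for $\GL_n$ implies the strong form, and that
it determines the endomorphism ring of the Gelfand--Graev representation of
$\GL_n(\FF_q)$. We give a short proof with no induction on $n$. We find explicit
generators for the invariant functions on the space of Langlands parameters, and
we extract them all from a single Rankin--Selberg gamma factor. The integrality of
the extraction is Dwork's trace formula for a polynomial in one variable. The same
formula gives a short unconditional proof of the statement about $\GL_n(\FF_q)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The theorem}\label{ss:setup}
Let $F$ be a $p$-adic field with residue field $\FF_q$, and let $k$ be an
algebraically closed field of characteristic $\ell\ne p$. Put $\OO=W(k)$, and let
$K$ be an algebraic closure of $\OO[1/\ell]$. Tensor products of $\OO$-algebras and
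$\OO$-modules are taken over $\OO$.

A \emph{pair} consists of invertible matrices $\phi,\sigma$ with
$\phi\sigma=\sigma^q\phi$. Let $\Spec S_{q,n}$ be the $\OO$-scheme of pairs of size
$n$, and let $\Spec R_{q,n}$ be the connected component of $(1,1)$. For
$P=\prod(t-\zeta_i)$ put $P^{[q]}=\prod(t-\zeta_i^q)$. Let $B_{q,n}$ be the
$\OO$-algebra classifying monic $P$ of degree $n$ with $P(0)$ invertible and
$P^{[q]}=P$. Its $K$-points are the multisets of $n$ elements of $K^\times$ that are
stable under $\zeta\mapsto\zeta^q$. We call these \emph{spectra}.

Let $\overline E_{q,n}$ be the endomorphism ring of the Gelfand--Graev
representation of $\GL_n(\FF_q)$ over $\OO$. Deligne--Lusztig theory labels the
constituents of this representation over $K$ by spectra (see \S\ref{s:finite}).
This identifies $\overline E_{q,n}[1/\ell]$ with $B_{q,n}[1/\ell]$.

Let $Z$ be the center of one block of the category of smooth
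$\OO[\GL_n(F)]$-modules. Let $I\subset W_F$ be the inertia group and $I'$ the kernel
of $I\to\mathbb Z_\ell$. The block corresponds to an $n$-dimensional representation
$\nu$ of $I'$; see (F1) below. Let $\tau$ run over the irreducible constituents of
$\nu$ up to $W_F$-conjugacy. Write $n_\tau$ for the multiplicity of $\tau$ and
$W_\tau$ for its stabilizer. The latter is the Weil group of an extension of $F$
with residue cardinality $q_\tau=q^{f_\tau}$. Extend $\tau$ to $W_\tau$ as in
\cite[Lemma 2.4.11]{CHT}. Put
\[
R_\nu=\bigotimes_\tau R_{q_\tau,n_\tau},
\]
and let $R_\nu^\inv$ be the ring of invariants under $\prod_\tau\GL_{n_\tau}$.

A $K$-point of $R_\nu$ is a family of pairs $V=(V_\tau)$. Regard the
semisimplification $V_\tau^{\rm ss}$ as a representation of $W_\tau/I'$, with an
arithmetic Frobenius acting by $\phi$ and a generator of inertia acting by $\sigma$.
Put
\[
\rho(V)=\bigoplus_\tau\Ind_{W_\tau}^{W_F}(V_\tau^{\rm ss}\otimes\tau).
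\]
By Clifford theory, the $\rho(V)$ are all the smooth semisimple representations of
$W_F$ that restrict to $\nu$. By (F1) they are the $K$-points of $Z$. Both $Z$ and
$R_\nu$ are reduced and flat, by (F1) and Lemma~\ref{l:flat}. So both are rings of
functions of $V$, and Helm's conjectures \cite[\S9]{H3} for the block read
\[
\text{\emph{weak:}}\quad Z\subseteq R_\nu,
\qquad\qquad
\text{\emph{strong:}}\quad Z=R_\nu^\inv .
\]

\begin{helm}[Helm {\cite[Theorem 10.1]{H3}}]
Suppose that the weak conjecture holds for $\GL_m(F)$ for all $m\le n$, and the
strong conjecture for all $m<n$. Then {\rm(1)} $\overline E_{q,n}=B_{q,n}$, and
{\rm(2)} the strong conjecture holds for $\GL_n(F)$.
\end{helm}

We prove the following two statements. Theorem A gives (2) and Theorem B gives (1).

\begin{thmA}
The weak conjecture for a block implies the strong conjecture for that block.
\end{thmA}

\begin{thmB}
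$\overline E_{q,n}=B_{q,n}$, with no hypothesis.
\end{thmB}

\subsection{Earlier proofs}
Helm and Moss \cite{HM} showed that the strong conjecture for $n-1$ implies the weak
conjecture for $n$. Together with Helm's theorem this proves both conjectures. We do
not reprove their half.

Helm's proof of (1) uses integral Curtis homomorphisms, the weak conjecture, and a
long count of permutations. His proof of (2) uses (1), the Bonnaf\'e--Rouquier
equivalence, and a case analysis of the maps from $Z$ to the centers of Levi
subgroups, based on \cite[\S\S9, 13]{H1}.

Statement (2) can now also be deduced from the work of Fargues and Scholze
\cite{FS}. They construct a map $R_\nu^\inv\to Z$ (after adjoining $\sqrt q$) from
sheaves on the stack of bundles on the Fargues--Fontaine curve, and prove that it is
compatible with the classical correspondence.

Statement (1) was proved by finite group methods by Li \cite{Li} for $\ell>n$, and
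by Li and Shotton \cite{LS} for all $\ell\neq p$. Those papers treat general
reductive groups. They identify $B_{q,n}$ with the ring of Brauer characters of the
dual group, show that this ring is self-dual, and use almost characters. Eteve
\cite[\S6]{Et} gives a sheaf-theoretic treatment.

\subsection{What is new}
Theorems A and B are therefore known to be true. What is new is their proofs. For a
smooth representation $M$ of $W_F$, with $\Fr$ an arithmetic Frobenius, put
\[
\Omega(M,X)=\frac{\det(1-qX\,\Fr\mid M^I)}{\det(1-X\,\Fr\mid M^I)}\in K[[X]].
\]
The proof of Theorem A has three steps.
\begin{enumerate}
\item The ring $R_{q,n}^\inv$ is generated by $(\det\phi)^{-1}$ and the coefficients
of the polynomials $\det(1-Xu(\sigma)\phi)$ for $u\in\OO[t]$. The proof follows that
of the fundamental theorem on symmetric polynomials (\S\ref{s:gen}).
\item Each of these polynomials is obtained from $\Omega(V\otimes V',X)$ by applying
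an explicit integral linear form in the variable $V'$ (\S\ref{s:extract}).
\item The series $\Omega(\rho\otimes\rho'^\vee,X)$ is a gamma factor divided by its
leading term, so its coefficients lie in $Z\otimes Z$ (\S\ref{s:gamma}).
\end{enumerate}
The weak conjecture is what allows us to apply the linear forms of step (2) to the
second factor $Z$.

There is no induction on $n$ and no division into cases. Theorem A uses neither
Theorem B nor Deligne--Lusztig theory. In the proof of Theorem B,
Lemma~\ref{l:dwork} replaces both Helm's count of permutations and the modular
representation theory in \cite{Li,LS}.

\subsection{Quoted results}
We use no result of \cite{H3}, \cite{FS}, \cite{Li} or \cite{LS}. We quote the
classical local Langlands correspondence \cite{HT,He} and the Rankin--Selberg
functional equation, recalled in \S\ref{s:gamma}. We quote the formulas of
Deligne and Lusztig listed in \S\ref{s:finite}. Finally we quote two basic facts
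about $Z$. Type theory enters only through the published proofs of these two facts.

Fix a character $\psi:F\to\OO^\times$ whose conductor is the ring of integers. View
it as a generic character of the upper unitriangular group $U\subset\GL_n(F)$.

\begin{itemize}
\item[(F1)] The $\OO$-algebra $Z$ is reduced, flat and finitely generated, and
$Z\otimes K$ is Bernstein's ring of regular functions on the supercuspidal supports
of the irreducible $K$-representations in the block
\cite[Proposition 12.1, Theorem 12.8]{H1}. These supports correspond to the smooth
semisimple $\rho:W_F\to\GL_n(K)$ with a fixed restriction $\nu$ to $I'$ \cite{Vi}.
(This is needed to state the conjectures.)
\item[(F2)] Let $\Gamma$ be the component of $\cInd_U^{\GL_n(F)}\psi$ in the block.
Its module of coinvariants $\Gamma_{U,\psi}$ is free of rank one over $Z$
\cite[Lemma 3.2, Theorem 5.2]{H2}.
\end{itemize}

We transfer results about complex representations by a fixed embedding
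$\mathbb C\to K$. The normalization of the Langlands correspondence does not matter:
a twist cancels in $\rho\otimes\rho'^\vee$, and dualizing interchanges $\rho$ and
$\rho'$.

\section{Preliminaries on pairs}\label{s:pairs}

We drop $q$ from the notation for $S_n$, $R_n$ and $B_n$. Put
$N=\prod_{r=1}^n(q^r-1)=\ell^aN'$ with $\ell\nmid N'$. Over a field, the $q$-th
power map permutes the eigenvalues of $\sigma$, so they are $N$-th roots of unity.

The use of companion matrices here is due to Shotton \cite{Sh}; see also
\cite[\S5]{H3}.

\begin{lemma}\label{l:companion}
Let $P$ be the universal polynomial over $B_n$. The operators $\sigma g=tg$ and
$\phi g=g(t^q)$ on $B_n[t]/(P)$ form a pair, the \emph{companion pair}. Hence the
map $B_n\to S_n$ given by the characteristic polynomial of $\sigma$ has a
retraction.
\end{lemma}

\begin{proof}
The characteristic polynomial of $\sigma^q$ is $P^{[q]}=P$. By Cayley--Hamilton,
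$P$ divides $P(t^q)$, so $\phi$ is well defined. Clearly $\phi\sigma=\sigma^q\phi$.
Invertibility can be checked over algebraically closed fields. There $t\mapsto t^q$
permutes the roots of $P$ and has nonzero derivative at each of them, so the ring
endomorphism $\phi$ is surjective.
\end{proof}

The next lemma is standard \cite{Ch}, \cite[\S4]{H3}. We include a proof for
completeness.

\begin{lemma}\label{l:flat}
The rings $S_n$ and $B_n$ are reduced and flat over $\OO$, and $B_n$ is finite over
$\OO$. If $B_n^\circ$ is the local factor of $B_n$ at $P\equiv(t-1)^n$, then
$R_n=S_n\otimes_{B_n}B_n^\circ$. Thus the $K$-points of $R_n$ are the pairs for which
the eigenvalues of $\sigma$ have $\ell$-power order.
\end{lemma}

\begin{proof}
In a geometric fiber of $\Spec S_n$, the matrix $\sigma$ lies in one of finitely
many conjugacy classes. For given $\sigma$, the possible $\phi$ form a coset of its
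centralizer, which is connected. So each class gives an irreducible stratum of
dimension $n^2$. Since $\Spec S_n$ is cut out of $\GL_n\times\GL_n$ by $n^2$
equations, it is a flat relative complete intersection. The Jordan types of $\sigma$
at $\zeta$ and $\zeta^q$ agree, so its invariant factors $P_i$ satisfy
$P_i^{[q]}=P_i$. Each stratum therefore contains the pairs
$\bigoplus_i(z_i\phi_i,\sigma_i)$, where $(\phi_i,\sigma_i)$ is the companion pair
of $P_i$ and the $z_i$ are arbitrary nonzero scalars.

A generically reduced complete intersection is reduced. So it suffices to show that,
over $K$ and for generic $z_i$, the differential of $\phi\sigma-\sigma^q\phi$ is
surjective at this point. If $Y$ is orthogonal to its image for the trace form, then
\[
\sigma Y=Y\sigma^q,\qquad Y\phi=\sum_{i+j=q-1}\sigma^i\phi Y\sigma^j .
\]
By the first equation, $Y\phi$ commutes with $\sigma$ and $\phi Y$ commutes with
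$\sigma^q$. The commutants of $\sigma$ and $\sigma^q$ are nested and of the same
dimension, hence equal. The second equation now says that $M=\sigma Y\phi$ satisfies
$\phi M\phi^{-1}=q^{-1}M$. For generic $z_i$ this forces the off-diagonal blocks of
$M$ to vanish. The $i$-th diagonal block commutes with $\sigma_i$, so it is
multiplication by some $g\in K[t]/(P_i)$, and $\phi_ig=q^{-1}g$. Filtering by order
of vanishing at the roots of $P_i$ shows that each eigenvalue of $\phi_i$ is a root
of unity times $q^j$ with $j\ge0$. So $g=0$ and $Y=0$.

By Lemma~\ref{l:companion}, $B_n$ is a subring of $S_n$, so it is reduced and flat.
It is thus a ring of functions on the finite set of spectra. Its generators take
integral values, so it is finite over $\OO$, and hence a product of local rings.

It remains to see that $\Spec(S_n\otimes_{B_n}B_n^\circ)$ is connected. Each of its
strata meets the image of a connected scheme $\Spec\bigotimes_iB_{n_i}^\circ$ under
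the sum of the companion pairs. The closed point of that scheme gives a triangular
pair with $\sigma$ unipotent. Under conjugation by diagonal matrices, this pair
degenerates into the connected locus $\sigma=1$.
\end{proof}

From now on we treat elements of these rings, and of their tensor products, as
functions on $K$-points.

An \emph{orbit} is a finite cycle $o=\{\zeta,\zeta^q,\dots\}$ of the $q$-th power map
on $K^\times$. For a pair $V$ over $K$, let $V_\zeta$ be the generalized
$\zeta$-eigenspace of $\sigma$. Then $\phi^{-1}$ maps $V_\zeta$ to $V_{\zeta^q}$, and
it maps eigenvectors to eigenvectors. So for an eigenvalue $\zeta\in o$ there is a
common eigenvector of $\sigma$ and $\phi^{|o|}$ in $V_\zeta$, and its
$\phi$-translates span a subpair. Hence the irreducible pairs are the following pairs
$V(o,y)$, for $y\in K^\times$: the matrix $\sigma$ has spectrum $o$, the matrix $\phi$
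permutes the eigenlines cyclically, and $\det\phi=y$. On $V(o,y)$ we have
$\phi^{|o|}=(-1)^{|o|-1}y$.

For $\zeta^{q^r-1}=1$ put $p_{r,\zeta}(V)=\tr(\phi^r\mid V_\zeta)$. Checking on
irreducible pairs gives
\begin{equation}\label{e:trace}
\tr(\sigma^i\phi^r)=\sum_{\zeta^{q^r-1}=1}\zeta^i\,p_{r,\zeta}.
\end{equation}
For $u\in\OO[t]$ and a spectrum $s$, put
\[
\Nm_u(s)=\prod_{\zeta\in s}u(\zeta),\qquad u_r(t)=u(t)\,u(t^q)\cdots u(t^{q^{r-1}}).
\]

\begin{lemma}\label{l:norms}
The functions $\Nm_u$ with $u(1)\in\OO^\times$ span $B_n$, and hence $B_n^\circ$,
over $\OO$.
\end{lemma}

\begin{proof}
Take $u=\sum_{0\le i<N}x_it^i$. As a polynomial in the $x_i$, the function $\Nm_u$
has as coefficients the monomial symmetric functions with exponents in $[0,N)$. These
span $B_n$. Suppose that a linear form on $B_n/\ell B_n$ kills all the given $\Nm_u$.
It yields a polynomial over $k$ that vanishes wherever $\sum x_i\ne0$. This
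polynomial is zero, so the form is zero. Apply Nakayama's lemma.
\end{proof}

\begin{lemma}[Dwork's trace formula \cite{Dw}]\label{l:dwork}
For $u\in\OO[t]$,
\[
D_u(X):=\exp\Bigl(-\sum_{r\ge1}\frac{X^r}{r(q^r-1)}
\sum_{\zeta^{q^r-1}=1}u_r(\zeta)\Bigr)\in1+X\OO[X].
\]
\end{lemma}

\begin{proof}
Let $\Delta(\sum x_it^i)=\sum x_{qi}t^i$. The operator $Tg=\Delta(ug)$ preserves the
$\OO$-module of polynomials of degree at most $\deg u$, and $T^rg=\Delta^r(u_rg)$. So
$\tr T^r$ is the sum of the coefficients of $u_r$ in degrees divisible by $q^r-1$.
This is the average of $u_r$ over the $(q^r-1)$-th roots of unity. Hence
$D_u(X)=\det(1-XT)$.
\end{proof}

\section{Generators for the invariants}\label{s:gen}

In this section and the next, orbits and spectra consist of roots of unity of
$\ell$-power order. Sums over $\zeta$ involving $p_{r,\zeta}$ run over such roots
with $\zeta^{q^r-1}=1$.

As in Green's theory \cite[Chapter IV]{Ma}, attach to each orbit $o$ variables
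$y_{o,1},y_{o,2},\dots$ of degree $|o|$. Let $\Lambda=\bigoplus_r\Lambda_r$ be the
graded $K$-algebra of functions symmetric in each family of variables. It is a
polynomial algebra on the power sums
\[
p_{r,\zeta}=p_{r,\zeta^q}=\sum_i\bigl((-1)^{|o|-1}y_{o,i}\bigr)^{r/|o|}
\qquad(\zeta\in o,\ |o|\text{ dividing }r).
\]
We evaluate $f\in\Lambda$ at a pair with semisimplification
$\bigoplus V(o,y_{o,i})$ by setting the unused variables to zero. This gives a
function $f|_n$ on the $K$-points of $R_n$, and the two meanings of $p_{r,\zeta}$
agree.

For $u\in\OO[t]$ define $c_r(u)\in\Lambda_r$ by
\begin{equation}\label{e:c}
\sum_rc_r(u)(-X)^r=\prod_{o,i}\bigl(1+\Nm_u(o)\,y_{o,i}(-X)^{|o|}\bigr)
=\exp\Bigl(-\sum_{r\ge1}\frac{X^r}r\sum_\zeta u_r(\zeta)\,p_{r,\zeta}\Bigr).
\end{equation}
The value of this series at a pair is $\det(1-Xu(\sigma)\phi)$, so
$c_r(u)|_n\in R_n^\inv$. Let $\Lambda^\OO\subset\Lambda$ be the graded
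$\OO$-subalgebra generated by all the $c_r(u)$.

The \emph{shape} of a monomial $\prod y_{o,i}^{e_{o,i}}$ is the partition that lists
each nonzero exponent $e_{o,i}$ exactly $|o|$ times. Let $J_n$ be the span of the
monomial symmetric functions whose shape has more than $n$ parts. Then $J_n$ is the
kernel of $f\mapsto f|_n$. Indeed, such monomials vanish on pairs of size $n$. Any
other monomial survives on a family $\bigoplus V(o,y_{o,i})$ of size $n$, obtained by
adding copies of the orbit $\{1\}$ if necessary. Note that $J_n$ is graded and is
zero in degrees $\le n$.

\begin{lemma}\label{l:leading}
If $f\in\Lambda$ and $f|_n\in R_n$, then $f\in\Lambda^\OO+J_n$.
\end{lemma}

\begin{proof}
Put $\|\lambda\|=\sum\lambda_i^2$. Order the shapes with at most $n$ parts totally,
so that $\|\lambda\|$ is nondecreasing. If none of them occurs in $f$, then
$f\in J_n$. Otherwise we use induction on the largest one, $\lambda$, that occurs.

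For $1\le j\le\lambda_1$ let $m_j$ be the multiplicity of $j$ in $\lambda$, and put
$m_0=n-\sum_{j\ge1}m_j$. Up to symmetry, a monomial of shape $\lambda$ is the same as
a tuple $s=(s_j)_{j\ge1}$ of spectra of sizes $m_j$. Here $s_j$ is the sum of the
orbits of the variables with exponent $j$. So the coefficients of $f$ in shape
$\lambda$ form a function $f_\lambda(s)$ on the $K$-points of
$B_\lambda=\bigotimes_{j\ge1}B_{m_j}^\circ$.

\emph{Step 1: $f_\lambda\in B_\lambda$.}
For $j\ge1$ let $(\phi_j,\sigma_j)$ be the companion pair over $B_{m_j}^\circ$. Let
$(\phi_0,\sigma_0)$ be the pair $(1,1)$ of size $m_0$. Evaluating $f|_n$ at
$\bigoplus_{j\ge0}(z_j\phi_j,\sigma_j)$ gives an element of
$B_\lambda[z_0^{\pm1},z_1^{\pm1},\dots]$. We compute its coefficient of
$\prod_jz_j^{jm_j}$ at a point $s$.

A monomial contributes only if, for each $j$, its $m_j$ exponents in the $j$-th
summand (repeated as in the definition of shape) have sum $jm_j$. By strict
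convexity, its shape $\mu$ then satisfies $\|\mu\|\ge\|\lambda\|$, with equality only
if for each $j$ these exponents all equal $j$. By the choice of $\lambda$, the
coefficient is therefore $f_\lambda(s)\prod_j(\det\phi_j)^j$. Each $\det\phi_j$ is a
unit, so $f_\lambda\in B_\lambda$.

\emph{Step 2: every element of $B_\lambda$ equals $g_\lambda$ for some
$g\in\Lambda^\OO$ whose other shapes $\mu$ satisfy $\|\mu\|<\|\lambda\|$.}
By Lemma~\ref{l:norms} it suffices to treat $\prod_j\Nm_{v^{(j)}}(s_j)$ with
$v^{(j)}(1)\in\OO^\times$. The $v^{(j)}$ are units in the local ring
$\OO[t]/(t^{\ell^a}-1)$. So we can choose $u^{(j)}\in\OO[t]$ with
$u^{(1)}\cdots u^{(j)}=v^{(j)}$ in that ring. Put
\[
g=\prod_{j\ge1}c_{d_j}(u^{(j)}),\qquad d_j=m_j+m_{j+1}+\cdots.
\]
By \eqref{e:c}, a term of $g$ is a choice of sets $A_j$ of variables of total degree
$d_j$. Its shape $\mu$ satisfies
\[
\|\mu\|=\sum_{i,j}\deg(A_i\cap A_j)\le\sum_{i,j}\min(d_i,d_j)=\|\lambda\|.
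\]
Equality holds exactly when $A_1\supseteq A_2\supseteq\cdots$. In that case
$\mu=\lambda$, the monomial determines the $A_j$, and its coefficient is
\[
\prod_j\Nm_{u^{(j)}}(s_j+s_{j+1}+\cdots)=\prod_j\Nm_{v^{(j)}}(s_j).
\]
This proves Step 2. Now choose $g$ with $g_\lambda=f_\lambda$ and apply the induction
hypothesis to $f-g$.
\end{proof}

\begin{prop}\label{p:gen}
The $\OO$-algebra $R_n^\inv$ is generated by $(\det\phi)^{-1}$ and the $c_r(u)|_n$
with $r\le n$ and $u\in\OO[t]$.
\end{prop}

\begin{proof}
Let $f\in R_n^\inv$. The semisimplification of a pair lies in the closure of its
conjugacy class, so $f$ depends only on the semisimplification. For each of the
finitely many spectra $s=\sum o_i$ of size $n$, the value $f(\bigoplus V(o_i,y_i))$
is a Laurent polynomial $f_s$ in the $y_i$. It is symmetric in the variables attached
to equal orbits.

After multiplying $f$ by a power of $\det\phi=\prod y_i$, we may assume that all
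exponents in all the $f_s$ are positive. The monomial symmetric functions occurring
in $f_s$ then vanish on pairs of size $n$ with any other spectrum. Summing over $s$
gives $\tilde f\in\Lambda$ with $\tilde f|_n=f$. Apply Lemma~\ref{l:leading}, and
note that $c_r(u)|_n=0$ for $r>n$.
\end{proof}

\section{Extracting the generators from $\Omega$}\label{s:extract}

For $K$-points $V,V'$ of $R_n$ put
$\Omega_{q,n}(V,V';X)=\Omega(V^{\rm ss}\otimes V'^{\rm ss},X)$, where $\Fr$ acts by
$\phi\otimes\phi'$ and inertia acts through $\sigma\otimes\sigma'$. For semisimple
pairs the inertia invariants are $\bigoplus_\zeta V_\zeta\otimes V'_{\zeta^{-1}}$.
Hence
\begin{equation}\label{e:kernel}
\Omega_{q,n}=\exp\Bigl(-\sum_{r\ge1}\frac{(q^r-1)X^r}r
\sum_\zeta p_{r,\zeta}\otimes p_{r,\zeta^{-1}}\Bigr).
\end{equation}
By Fourier inversion in \eqref{e:trace}, each $p_{r,\zeta}$ is a $K$-linear
combination of the $\tr(\sigma^i\phi^r)$. So the coefficients of $\Omega_{q,n}$ lie
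in $R_n\otimes R_n\otimes K$.

\begin{prop}\label{p:extract}
Let $A$ be a flat $\OO$-algebra containing $R_n$, and let $C\subseteq A$ be an
$\OO$-submodule. If the coefficients of $\Omega_{q,n}$ lie in $C\otimes R_n$, then
$C$ contains $c_r(u)|_n$ for all $r\le n$ and $u\in\OO[t]$.
\end{prop}

\begin{proof}
Fix $u$, and define a $K$-algebra homomorphism $\beta:\Lambda\to K$ by
\[
\beta(p_{r,\zeta})=\frac{u_r(\zeta^{-1})}{q^r-1}.
\]
Let $\omega_r\in\Lambda_r\otimes_K\Lambda_r$ be the coefficient of $X^r$ on the right
of \eqref{e:kernel}. Comparing with \eqref{e:c} gives
\begin{equation}\label{e:contract}
(1\otimes\beta)(\omega_r)=(-1)^rc_r(u).
\end{equation}

We check that $\beta$ is integral. The polynomial
$\varepsilon(t)=\frac1{N'}\sum_{0\le i<N'}t^{\ell^ai}\in\OO[t]$ equals $1$ at the
$N$-th roots of unity of $\ell$-power order, and $0$ at the other $N$-th roots of
unity. For $v\in\OO[t]$, formula \eqref{e:c} therefore gives
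\[
\sum_r\beta(c_r(v))(-X)^r\equiv D_w(X)\pmod{X^{n+1}},
\qquad w=\varepsilon(t)\,v(t)\,u(t^{N-1}).
\]
By Lemma~\ref{l:dwork}, $\beta(c_r(v))\in\OO$ for $r\le n$. So $\beta$ takes values
in $\OO$ on $\Lambda^\OO$ in degrees $\le n$.

Fix $r\le n$. Since $J_n\cap\Lambda_r=0$, we may view $\Lambda_r$ as a subspace of
$R_n\otimes K$. Put $M=\Lambda_r\cap R_n$. By Lemma~\ref{l:leading},
$M\subseteq\Lambda^\OO$, so $\beta(M)\subseteq\OO$. Also $M$ spans $\Lambda_r$ over
$K$, because it contains the products of total degree $r$ of the traces
$\tr(\sigma^i\phi^j)$ with $j\ge1$.

The module $R_n/M$ is torsion-free, hence flat. So $C\otimes(R_n/M)$ injects into
$(A\otimes K)\otimes(R_n/M)$, where the image of $\omega_r$ is zero. Therefore
$\omega_r\in C\otimes M$, and \eqref{e:contract} shows that $c_r(u)|_n\in C$.
\end{proof}

\section{Gamma factors and the proof of Theorem A}\label{s:gamma}

The idea of computing Rankin--Selberg integrals over the Bernstein center is due to
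Moss \cite{Mo}. Helm and Moss \cite{HM} use gamma factors for the opposite inclusion
$Z\subseteq R_\nu$. The next proposition is unconditional.

\begin{prop}\label{p:gamma}
As functions of two $K$-points $\rho,\rho'$ of $Z$, the coefficients of
$\Omega(\rho\otimes\rho'^\vee,X)$ lie in $Z\otimes Z$.
\end{prop}

\begin{proof}
Let $G=\GL_n(F)$, let $e_n=(0,\dots,0,1)$, and let $P\subset G$ be the stabilizer of
$e_n$. Put $\widetilde W(g)=W(w_0\,{}^tg^{-1})$, where $w_0$ is the antidiagonal
permutation matrix. Normalize the Haar measures on $G$ and $U$ so that open pro-$p$
subgroups have volume in $p^{\mathbb Z}$. For a Schwartz function $\varphi$ on $F^n$
put
\[
\Psi(s;W_1,W_2,\varphi)=\int_{U\backslash G}W_1(g)\otimes W_2(g)\,
\varphi(e_ng)\,|\det g|^s\,dg .
\]
Let $\pi,\pi'$ be irreducible generic representations, with $\psi$-Whittaker
functions $W,W'$. The functional equation \cite[Theorem 2.7]{JPSS} says that
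\begin{equation}\label{e:fe}
\Psi(1-s;\widetilde W,W',\hat\varphi)
=\pm\gamma(s,\pi\times\pi'^\vee,\psi)\,\Psi(s;W,\widetilde W',\varphi),
\end{equation}
where $\hat\varphi$ is the Fourier transform. The Langlands correspondence preserves
these gamma factors \cite{HT,He}.

\emph{Step 1: the gamma factor has coefficients in $Z\otimes Z$.}
By (F2) we have a map $\eta:\Gamma\to\Gamma_{U,\psi}\cong Z$. Let $\mathcal W$ be the
space of $Z$-valued Whittaker functions $g\mapsto\eta(gv)$, for $v\in\Gamma$. Their
restrictions to $P$ include all of $\cInd_U^P\psi$. This is a formal property of the
Bernstein--Zelevinsky functors \cite[\S3]{BZ}, \cite[\S3.1]{EH}; it is stated in this
form in \cite[Lemma 3.1]{HM}. Choose, in this order:
\begin{itemize}
\item $W'\in\mathcal W$ with $\widetilde W'(1)=1$, and a principal congruence
subgroup $J$ fixing $\widetilde W'$;
\item $W\in\mathcal W$ whose restriction to $P$ is supported on $U(P\cap J)$ and
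equals $1$ on $P\cap J$;
\item a principal congruence subgroup $J'\subseteq J$ fixing $W$.
\end{itemize}
Let $\varphi$ be the characteristic function of $e_nJ'$. The integrand of
$\Psi(s;W,\widetilde W',\varphi)$ is then the characteristic function of
$U(P\cap J)J'$. So this integral equals $p^m$ for some integer $m$.

Put $X=q^{s-1}$ and $\mathcal G(X)=p^{-m}\Psi(1-s;\widetilde W,W',\hat\varphi)$. Let
$\mathrm{diag}(a_1,\dots,a_n)$ be the diagonal part of $g$ in the Iwasawa
decomposition. On the support of the integrand, each $|a_i/a_{i+1}|$ is bounded
above because $W'$ is smooth, and $|a_n|$ is bounded above because $\hat\varphi$ has
compact support. So each coefficient of $\mathcal G(X)$ is a finite sum, and only
finitely many negative powers of $X$ occur. Since $\hat\varphi$ takes values in $\OO$,
we get $\mathcal G\in(Z\otimes Z)((X))$.

Call a point $\rho$ of $Z$ \emph{good} if its supercuspidal support is defined over
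$\mathbb C$ and induces an irreducible representation $\pi$. This $\pi$ is generic,
and its parameter is $\rho$. Good points are Zariski dense \cite[Theorem 4.2]{BZ}. At
a good point, every irreducible subquotient of $\Gamma\otimes_{Z,\rho}K$ is
isomorphic to $\pi$, and the $(U,\psi)$-coinvariants have dimension one. Coinvariants
are exact, so $\Gamma\otimes_{Z,\rho}K\cong\pi$. Thus $\mathcal W$ specializes into
the Whittaker model of $\pi$. For good $\rho$ and $\rho'$, equation \eqref{e:fe} gives
\[
\mathcal G(\rho,\rho';X)=\pm\gamma(s,M,\psi),\qquad M=\rho\otimes\rho'^\vee .
\]

\emph{Step 2: its leading coefficient is a unit.}
By the definition of the local factors \cite[\S3]{Ta},
\[
\gamma(s,M,\psi)=\epsilon(s,M,\psi)\,
\frac{\det(1-(qX)^{-1}\Fr^{-1}\mid M^I)}{\det(1-X\,\Fr\mid M^I)}
=\kappa(M)\,X^{-b}\,\Omega(M,X).
\]
Here $\kappa(M)\in K^\times$, and $b$ is the Artin conductor of $M$ plus $\dim M^I$.
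Equivalently, $b$ is the Swan conductor plus $n^2$. So $b$ depends only on $\nu$. By
density, $\mathcal G$ has no terms below $X^{-b}$. Let $\kappa\in Z\otimes Z$ be its
coefficient of $X^{-b}$. We have
\[
\gamma(s,M,\psi)\,\gamma(1-s,M^\vee,\psi)=\pm1,\qquad
\Omega(M,X)\,\Omega(M^\vee,(qX)^{-1})=q^{\dim M^I}.
\]
Hence $\kappa(\rho,\rho')\,\kappa(\rho',\rho)=\pm q^{-b-\dim M^I}$ at good points. By
density, this product is a root of $\prod_{j=0}^{n^2}(T^2-q^{-2b-2j})$ in
$Z\otimes Z$. The constant term of this polynomial is a unit, so $\kappa$ is a unit.

The series $\kappa^{-1}X^b\mathcal G\in(Z\otimes Z)[[X]]$ agrees with
$\Omega(\rho\otimes\rho'^\vee,X)$ at good points. The coefficients of both series are
regular functions of the unramified twists of the irreducible summands of $\rho$ and
$\rho'$. So they agree everywhere.
\end{proof}

\begin{proof}[Proof of Theorem A]
Assume $Z\subseteq R_\nu$. Elements of $Z$ depend only on $\rho(V)$, so
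$Z\subseteq R_\nu^\inv$. Write $R_\tau=R_{q_\tau,n_\tau}$. Invariants commute with
flat base change, so $R_\nu^\inv=\bigotimes_\tau R_\tau^\inv$. It suffices to show
that $Z$ contains each $R_\tau^\inv$.

Let $*$ be the involution of $R_\nu$ that replaces every matrix by its inverse
transpose. Let $V,V'$ be $K$-points of $R_\nu$. By Schur's lemma, the $I'$-invariants
of $\rho(V)\otimes\rho(V'^*)^\vee$ are
$\bigoplus_\tau\Ind_{W_\tau}^{W_F}(V_\tau^{\rm ss}\otimes (V'_\tau)^{\rm ss})$.
Inductivity of $L$-factors \cite[\S3.3]{Ta} gives
\begin{equation}\label{e:product}
\Omega\bigl(\rho(V)\otimes\rho(V'^*)^\vee,X\bigr)
=\prod_\tau\Omega_{q_\tau,n_\tau}(V_\tau,V'_\tau;X^{f_\tau}).
\end{equation}
By Proposition~\ref{p:gamma}, the coefficients of this product lie in
$Z\otimes Z^*\subseteq Z\otimes R_\nu$.

Fix $\tau$. For every $\tau'\ne\tau$ put $V'_{\tau'}=(z\cdot1,1)$, where $z$ is a
variable, and then take the coefficient of $z^0$. This is an $\OO$-linear map
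$R_\nu\to R_\tau$ on the second tensor factor. The substitution turns each factor of
\eqref{e:product} with $\tau'\ne\tau$ into a power series in $zX^{f_{\tau'}}$ with
constant term $1$. So the coefficients of $\Omega_{q_\tau,n_\tau}$ lie in
$Z\otimes R_\tau$. By Proposition~\ref{p:extract} with $A=R_\nu$, the ring $Z$
contains all the elements $c_r(u)|_{n_\tau}$ of $R_\tau$.

The right side of \eqref{e:product} is symmetric in $V$ and $V'$, so the same
argument applies to $Z^*$. In particular
$\det\phi_\tau=c_{n_\tau}(1)|_{n_\tau}\in Z^*$, that is, $(\det\phi_\tau)^{-1}\in Z$.
By Proposition~\ref{p:gen}, $Z\supseteq R_\tau^\inv$.
\end{proof}

\section{Proof of Theorem B}\label{s:finite}

This section uses only \S\ref{s:pairs}, and roots of unity are no longer restricted
to $\ell$-power order. Let $G=\GL_n(\FF_q)$, let $U$ be its upper unitriangular
subgroup, and let $e\in\OO[U]$ be the idempotent of a generic character. Then
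$E=\overline E_{q,n}$ is the commutative ring $e\,\OO[G]\,e$.

Fix norm-compatible generators $\xi_r$ of the groups $\FF_{q^r}^\times$. This amounts
to the choice of a generator of tame inertia in \cite[\S6]{H3}. If $w\in\mathfrak S_n$
has cycle lengths $r_i$, then the maximal torus of type $w$ has group of points
$T=T_w=\prod_i\FF_{q^{r_i}}^\times$. Put $\epsilon_T=\mathrm{sgn}(w)$. A character
$\theta$ of $T$ is a tuple of roots of unity $\zeta_i=\theta(\xi_{r_i})$ with
$\zeta_i^{q^{r_i}-1}=1$. Put
\[
s(\theta)=\sum_i\{\zeta_i,\zeta_i^q,\dots,\zeta_i^{q^{r_i-1}}\},\qquad
p_\theta=\prod_ip_{r_i,\zeta_i}.
\]
For a conjugation-invariant function $f$ on the set of rational maximal tori, put
\[
\Av_{T\subset G}f(T)=\frac1{n!}\sum_{w\in\mathfrak S_n}f(T_w)
=\frac1{|G|}\sum_T|T|\,f(T).
\]
We use the following facts about the Deligne--Lusztig characters $R_T^\theta$.
\begin{itemize}
\item[(D1)] The Gelfand--Graev character is the sum, over all spectra $s$, of the
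distinct irreducible characters
$\chi_s=\Av_T\epsilon_T\sum_{s(\theta)=s}R_T^\theta$. The multiplicity of $\chi_s$ in
$R_T^\theta$ is $\epsilon_T$ if $s=s(\theta)$, and $0$ otherwise. Moreover
$R_T^\theta(1)=\epsilon_T|G|/(|U||T|)$ \cite[Theorems 10.7, 6.8, 7.1]{DL}.
\item[(D2)] Let $g=xv$ be the Jordan decomposition, with $x$ semisimple, and let $H$
be the centralizer of $x$. Write $Q_T^H(v)$ for the value at $v$ of the character
$R_T^1$ of $H$. Then \cite[Theorem 4.2]{DL}
\[
R_T^\theta(g)=\frac1{|H|}\sum_{y\in G,\ y^{-1}xy\in T}
Q^H_{yTy^{-1}}(v)\,\theta(y^{-1}xy).
\]
\item[(D3)] The average of $R_{T_w}^1$ over $w$ in a Young subgroup $\mathfrak S_\mu$
is the permutation character on flags of type $\mu$
\cite[Corollary 7.14, Proposition 8.2]{DL}.
\end{itemize}
The identification $E\otimes K=B_n\otimes K$ sends $h$ to the function
$h(s)=\chi_s(h)$.

Define a linear map $\Phi$ from $K[G]$ to functions on the $K$-points of $S_n$ by
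\[
\Phi(g)=\Av_{T\subset G}\sum_\theta R_T^\theta(g)\,p_\theta .
\]
This is a form of Green's characteristic map \cite[Chapter IV]{Ma}, evaluated on
pairs. The passage to the centralizer in Step 1 is as in \cite{LS}. The duality
argument that ends Step 3 comes from \cite[Lemma 3.8]{BK} and \cite[\S6]{H3}.

\subsection*{Step 1: $\Phi(g)\in S_n$ for all $g\in G$}
By (D2),
\[
\Phi(g)=\Av_{T\subset H}Q_T^H(v)\sum_\theta\theta(x)\,p_\theta .
\]
The group $H$ is a product of groups $\GL_m(\FF_{q^d})$, and the right side factors
accordingly. Consider one factor. In it $x$ is a scalar $\xi_d^{\,b}$; put
$\alpha=\sigma^b\phi^d$.

A cycle of length $j$ in $w\in\mathfrak S_m$ gives a factor $\FF_{q^{dj}}^\times$ of
the torus. In this factor $x=\xi_{dj}^{\,b'}$, where
$b'=b(1+q^d+\dots+q^{d(j-1)})$. By \eqref{e:trace}, the cycle contributes
\[
\sum_{\zeta^{q^{dj}-1}=1}\zeta^{b'}p_{dj,\zeta}
=\tr(\sigma^{b'}\phi^{dj})=\tr\alpha^j .
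\]
So our factor of $\Phi(g)$ is
\[
\frac1{m!}\sum_{w\in\mathfrak S_m}Q_{T_w}(v)
\prod_{\text{cycles }c\text{ of }w}\tr\alpha^{|c|}.
\]
This is a symmetric polynomial in the eigenvalues of $\alpha$. The coefficient of the
monomial with exponents $\mu$ is the average of $Q_{T_w}(v)$ over $\mathfrak S_\mu$.
By (D3) it is the number of $v$-stable flags of type $\mu$, which is an integer. So
the factor is an integer polynomial in the coefficients of the characteristic
polynomial of $\alpha$, and it lies in $S_n$.

\subsection*{Step 2: $E\subseteq B_n$}
Let $h\in E$. The irreducible characters other than the $\chi_s$ vanish on $E$, so
(D1) gives $R_T^\theta(h)=\epsilon_T\,h(s(\theta))$. Hence
\[
\Phi(h)=\sum_sh(s)\cdot\frac1{n!}\sum_{w\in\mathfrak S_n}\mathrm{sgn}(w)
\sum_{\theta\in\widehat T_w,\ s(\theta)=s}p_\theta .
\]
Evaluate this at a pair $V$ of size $n$. Let $V^{\otimes n}_s$ be the sum of the
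spaces $V_{\eta_1}\otimes\dots\otimes V_{\eta_n}$ with $\{\eta_1,\dots,\eta_n\}=s$ as
multisets. The operator $w\circ\phi^{\otimes n}$ permutes these summands. The fixed
summands correspond to the $\theta\in\widehat T_w$ with $s(\theta)=s$, and the trace
on such a summand is $p_\theta(V)$.

So the coefficient of $h(s)$ above is the trace of $\phi^{\otimes n}$ on the
antisymmetric tensors in $V_s^{\otimes n}$. This trace is $\det\phi$ if $s$ is the
spectrum $s(V)$ of $\sigma$, and $0$ otherwise. Thus
\[
\Phi(h)(V)=h(s(V))\,\det\phi .
\]
By Step 1, the function $V\mapsto h(s(V))$ lies in $S_n$. Evaluating it on the
companion pair gives $h\in B_n$.

\subsection*{Step 3: $B_n\subseteq E$}
Regard $B_n$ as a subring of $eK[G]e$. Let $\delta:K[G]\to K$ take the coefficient of
the identity, so that $\delta(b)=|G|^{-1}\sum_s\chi_s(1)\,b(s)$ for $b\in B_n$. By
(D1),
\[
|U|\,\delta(\Nm_u)=\Av_{T\subset G}\frac1{|T|}\sum_\theta\Nm_u(s(\theta))
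=\frac1{n!}\sum_{w\in\mathfrak S_n}\prod_i
\Bigl(\frac1{q^{r_i}-1}\sum_{\zeta^{q^{r_i}-1}=1}u_{r_i}(\zeta)\Bigr).
\]
By the exponential formula, this is the coefficient of $X^n$ in $D_u(X)^{-1}$. It
lies in $\OO$ by Lemma~\ref{l:dwork}. Since $|U|$ is a unit, Lemma~\ref{l:norms}
gives $\delta(B_n)\subseteq\OO$.

Now let $b\in B_n$ and $g\in G$. The coefficient of $g^{-1}$ in $b$ is
$\delta(bg)=\delta(b\cdot ege)$. It lies in $\OO$, because $ege\in E\subseteq B_n$ by
Step 2. So $b\in\OO[G]\cap eK[G]e=E$. This proves Theorem B, and completes the proof
of Helm's theorem. \qed

\begin{thebibliography}{JPSS}

\bibitem[BZ]{BZ} I.~N.~Bernstein and A.~V.~Zelevinsky, \emph{Induced representations
of reductive $p$-adic groups I}, Ann. Sci. \'Ec. Norm. Sup\'er. 10 (1977), 441--472.

\bibitem[BK]{BK} C.~Bonnaf\'e and R.~Kessar, \emph{On the endomorphism algebras of
modular Gelfand--Graev representations}, J. Algebra 320 (2008), 2847--2870.

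\bibitem[Ch]{Ch} S.-H.~Choi, \emph{Local deformation lifting spaces of mod $\ell$
Galois representations}, Ph.D. thesis, Harvard University, 2009.

\bibitem[CHT]{CHT} L.~Clozel, M.~Harris and R.~Taylor, \emph{Automorphy for some
$\ell$-adic lifts of automorphic mod $\ell$ Galois representations}, Publ. Math.
IH\'ES 108 (2008), 1--181.

\bibitem[DL]{DL} P.~Deligne and G.~Lusztig, \emph{Representations of reductive groups
over finite fields}, Ann. of Math. 103 (1976), 103--161.

\bibitem[Dw]{Dw} B.~Dwork, \emph{On the rationality of the zeta function of an
algebraic variety}, Amer. J. Math. 82 (1960), 631--648.

\bibitem[EH]{EH} M.~Emerton and D.~Helm, \emph{The local Langlands correspondence for
$\GL_n$ in families}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014), 655--722.

\bibitem[Et]{Et} A.~Eteve, \emph{Jordan decomposition, categorical traces and
Deligne--Lusztig theory}, arXiv:2501.04113.

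\bibitem[FS]{FS} L.~Fargues and P.~Scholze, \emph{Geometrization of the local
Langlands correspondence}, Ast\'erisque 466 (2026); arXiv:2102.13459.

\bibitem[HT]{HT} M.~Harris and R.~Taylor, \emph{The geometry and cohomology of some
simple Shimura varieties}, Ann. of Math. Studies 151, Princeton, 2001.

\bibitem[H1]{H1} D.~Helm, \emph{The Bernstein center of the category of smooth
$W(k)[\GL_n(F)]$-modules}, Forum Math. Sigma 4 (2016), e11.

\bibitem[H2]{H2} D.~Helm, \emph{Whittaker models and the integral Bernstein center
for $\GL_n$}, Duke Math. J. 165 (2016), 1597--1628. Numbering as in arXiv:1210.1789.

\bibitem[H3]{H3} D.~Helm, \emph{Curtis homomorphisms and the integral Bernstein
center for $\GL_n$}, Algebra Number Theory 14 (2020); arXiv:1605.00487.

\bibitem[HM]{HM} D.~Helm and G.~Moss, \emph{Converse theorems and the local Langlands
correspondence in families}, Invent. Math. 214 (2018), 999--1022. Numbering as in
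arXiv:1610.03277.

\bibitem[He]{He} G.~Henniart, \emph{Une preuve simple des conjectures de Langlands
pour $\GL(n)$ sur un corps $p$-adique}, Invent. Math. 139 (2000), 439--455.

\bibitem[JPSS]{JPSS} H.~Jacquet, I.~I.~Piatetski-Shapiro and J.~Shalika,
\emph{Rankin--Selberg convolutions}, Amer. J. Math. 105 (1983), 367--464.

\bibitem[Li]{Li} T.-J.~Li, \emph{On endomorphism algebras of Gelfand--Graev
representations}, Represent. Theory 27 (2023).

\bibitem[LS]{LS} T.-J.~Li and J.~Shotton, \emph{On endomorphism algebras of
Gelfand--Graev representations II}, Bull. London Math. Soc. 55 (2023);
arXiv:2205.05601.

\bibitem[Ma]{Ma} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials},
2nd ed., Oxford, 1995.

\bibitem[Mo]{Mo} G.~Moss, \emph{Gamma factors of pairs and a local converse theorem
in families}, Int. Math. Res. Not. (2016); arXiv:1412.3500.

\bibitem[Sh]{Sh} J.~Shotton, \emph{The Breuil--M\'ezard conjecture when $\ell\ne p$},
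Duke Math. J. 167 (2018), 603--678.

\bibitem[Ta]{Ta} J.~Tate, \emph{Number theoretic background}, Proc. Sympos. Pure
Math. 33, part 2 (1979), 3--26.

\bibitem[Vi]{Vi} M.-F.~Vign\'eras, \emph{Correspondance de Langlands semi-simple pour
$\GL(n,F)$ modulo $\ell\ne p$}, Invent. Math. 144 (2001), 177--223.

\end{thebibliography}
\end{document}
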